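\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Grp}{\mathscr{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\phicat}{\varphi_{cat}}
\newcommand{\psicat}{\psi_{cat}}
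\newcommand{\Mbreve}{\breve{M}}
\newcommand{\Sbreve}{\breve{\Sigma}}
\newcommand{\ubreve}{\breve{u}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sign}{sign}

\title[Doubling the equatorial $\Sph^3$ without parameters]
{Minimal doublings of the equatorial $\Sph^3$ in $\Sph^4$\\
by a construction without parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapouleas and Zou proved that for every large $m$ the equator of $\Sph^4$ has an
embedded minimal doubling with $m^2$ catenoidal bridges, placed on a square lattice
in the Clifford torus. We give a short self-contained proof, with sharper estimates
for the shape and the volume of the doubling. For each $m$ we write down one explicit
initial surface and show that its linearized operator is uniformly invertible on
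symmetric functions. The contraction mapping principle then applies directly, with
no free parameters and no obstruction spaces. The same argument produces their
self-shrinkers in $\R^4$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

\subsection*{The historic framework}

For a long time the closed embedded minimal hypersurfaces of $\Sph^4$ with known
topology all had continuous symmetry, like those found by Hsiang \cite{Hs83}, and
they realized very few diffeomorphism types. In 1993 Hsiang asked for further types
\cite[Problems 3 and 6]{Hs93}, and Yau asked for examples without continuous symmetry
\cite[Problem 32]{Yau}. Kapouleas and Zou \cite{KZ} supplied both, by joining two
copies of the equator with $m^2$ small catenoidal bridges. Other examples of large
topology have since been obtained through equivariant min-max theory by Ko \cite{Ko}
and by Wang \cite{Wang}. These are invariant under a circle action, and to our
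knowledge \cite{KZ} contains the only earlier construction of the doublings.

Doubling by gluing was first carried out by Kapouleas and Yang \cite{KY}. The proof in
\cite{KZ} follows the Linearized Doubling (LD) method of Kapouleas \cite{Kap},
developed further with McGrath \cite{KM}, in which the two sheets are modelled on a
singular solution of the Jacobi equation, called an LD solution. Hines, Kolesar and
McGrath \cite{HKM} have used the LD solutions of \cite{KZ} to solve a one-phase free
boundary problem.

\subsection*{Brief discussion of the results}

\begin{definition}[Doublings, after \cite{KM,KZ}]\label{D:dou}
A smooth hypersurface \emph{doubles} a hypersurface $\Sigma$ if it consists of two
normal graphs over one closed domain $\Sbreve\subset\Sigma$ with smooth boundary,
which meet along $\partial\Sbreve$ and have vertical tangent planes there.
\end{definition}

In Theorem \ref{thm} we reprove the main theorem of \cite{KZ}. For all large $m$ the
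equator of $\Sph^4$ has an embedded minimal doubling $\Mbreve_m$, diffeomorphic to
$\#_{m^2-1}\,\Sph^2\times\Sph^1$ and with the symmetries of an $m\times m$ lattice.
We describe its holes, its sheets and its bridges, and we expand its volume, which is
less than twice that of the equator. Remark \ref{R:compare} compares the two
statements, and corrects the constant printed in the volume formula of \cite{KZ}.
Theorem \ref{thmshr} is the companion result for self-shrinkers.

We use no result of \cite{KZ}. Apart from two special values of Legendre functions,
we only need textbook linear elliptic theory \cite{GT}.

\subsection*{Outline of strategy and main ideas}

The proof in \cite{KZ} builds a two-parameter family of initial surfaces, which
involves solving a preliminary nonlinear problem. It inverts the linearized operator
modulo a two-dimensional obstruction space, with exponential decay away from the
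Clifford torus, by patching solutions on slabs, solid tori and catenoids. The
obstructions are then removed with the Schauder fixed point theorem. The following
observations make all of these steps unnecessary.

\begin{enumerate}[(1)]
\item The LD solution is a finite sum of elementary functions. One Riemann sum
estimate gives everything we need to know about it (Lemma \ref{L:Phi}).
\item Instead of interpolating between the catenoid and the LD solution, we add them
and subtract their common part. The initial surface is then so accurate that a uniform
bound on the correction already contains the fine estimates (Lemma \ref{L:H}).
\item The linearized problem has no obstruction (Proposition \ref{P:lin}). On the
scale of a bridge, an approximate kernel element must come from dilating the catenoid,
and so behaves like a multiple of $T_3-2/r$ for a certain constant $T_3>0$. Green's
identity on the equator forces it to behave like a multiple of the LD solution, that is
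of $T_3-1/r$. Hence it vanishes.
\item A first variation identity expresses the volume defect by an integral which
concentrates on the bridges (see \eqref{E:volid}).
\end{enumerate}

The configuration, the LD solution and the constants $F_0$ and $T_3$ are those of
\cite{KZ}, and the matching condition which fixes the size of the bridges comes from
\cite{Kap}; compare also \cite{HKM}. The sum in (2) is the composite expansion of
matched asymptotics. Proving uniform linear estimates by blow-up and contradiction is
a standard device in gluing problems, see for example \cite{PR}. The Jacobi fields of
higher-dimensional catenoids are well known \cite{FP,TZ}. Holes of size $m^{-2}$ at
spacing $m^{-1}$ along a surface are a critical regime familiar from homogenization
\cite{CM}, and this explains why the bridges survive in the limit in (3).

\subsection*{Organization of the presentation}

Sections \ref{S:linS} and \ref{S:cat} treat the two models, the equator and the
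catenoid. The LD solution is estimated in Section \ref{S:LD}, and the initial surface
in Section \ref{S:init}. Section \ref{S:lin} inverts the linearized operator, and
Section \ref{S:main} contains the main theorem. Section \ref{S:shr} deals with
self-shrinkers.

\subsection*{General notation and conventions}

Let $\Sigma=\Sph^4\cap\{x_5=0\}$, regarded as the unit sphere of $\C^2$, and let
$\T=\{|z_1|=|z_2|\}\subset\Sigma$ be the Clifford torus. We write $\dist_A$ for the
distance in $\Sigma$ from a point or set $A$, and $D_A(s)=\{\dist_A<s\}$. Put
\[
L=\big\{2^{-1/2}(e^{2\pi ij/m},e^{2\pi ik/m}):j,k\in\Z\big\}\subset\T,
\qquad \rho=\dist_L .
\]
Throughout, $m$ is large and constants $C$ are independent of $m$. We write $a\sim b$
when $a/C\le b\le Ca$. Besides the usual $O(h)$ we use a version with derivatives:
\[
f=\Ocal(h)\qquad\text{means}\qquad |\nabla^jf|\le C_j\,\rho^{-j}h\quad\text{for all }j\ge0 .
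\]

Distinct points of $L$ are more than $4/m$ apart, and a ball of radius $s\ge1/m$
contains at most $Cm^2s^2$ of them. Summing over dyadic shells gives, for every
$x\in\Sigma$,
\begin{equation}\label{E:sums}
\sum_{p\in L,\ \dist_p(x)\ge1/m}\dist_p(x)^{-1}\le Cm^2,\qquad
\sum_{p\in L,\ \dist_p(x)\ge1/m}\dist_p(x)^{-3}\le Cm^3 .
\end{equation}

\subsection*{The coordinates on the four-sphere}

The map $(x,t)\mapsto(x\sech t,\tanh t)$ identifies $\Sigma\times\R$ with $\Sph^4$
minus its poles, and the round metric becomes $\sech^2t\,(g_\Sigma+dt^2)$. The nearest
point projection to $\Sigma$ is $\Pi(x,t)=x$, and the signed distance from $\Sigma$ is
$\arctan\sinh t$. We always compute in the \emph{product} metric $g_\Sigma+dt^2$.

Consider a hypersurface with unit normal $\nu$ and volume element $d\mu$, and let
$\nu_t=\langle\nu,\partial_t\rangle$. Its volume in $\Sph^4$ is $\int\sech^3t\,d\mu$,
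so it is minimal in $\Sph^4$ exactly when
\[
\Hcal:=-\Div\nu+3\nu_t\tanh t=0 .
\]
For the graph $t=u$ with the upward normal, and equally for $t=-u$ with the downward
normal,
\begin{equation}\label{E:H}
\begin{gathered}
\Hcal=\Lcal_\Sigma u+\Div Q(\nabla u)+b(u,\nabla u),\qquad\text{where}\quad
\Lcal_\Sigma=\Delta_\Sigma+3,\\
Q(\xi)=\frac{\xi}{\sqrt{1+|\xi|^2}}-\xi,\qquad
b(u,\xi)=\frac{3\tanh u}{\sqrt{1+|\xi|^2}}-3u .
\end{gathered}
\end{equation}
The Taylor series of $Q$ and $b$ begin with cubic terms, and $b$ is odd in $u$.

\subsection*{Symmetries of the construction}

The isometries of $\Sph^4$ preserving $L$ form a group $\Grp=\Grp_\Sigma\times\Z_2$,
where $\Grp_\Sigma\subset O(4)$ and $\Z_2$ is generated by $t\mapsto-t$.
\emph{Symmetric} means $\Grp$-invariant, and is indicated by the subscript $\sym$.
We use two properties of $\Grp_\Sigma$.
\begin{enumerate}[(S1)]
\item It contains the rotations through $2\pi/m$ in each factor of $\C^2$. Hence it is
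transitive on $L$ and fixes no nonzero vector of $\C^2$.
\item It contains the group $\Grp_0$ generated by
$(z_1,z_2)\mapsto(\bar z_1,\bar z_2)$ and $(z_1,z_2)\mapsto(z_2,z_1)$. This group
fixes $p_0=2^{-1/2}(1,1)\in L$, and fixes no nonzero vector of
$T_{p_0}\Sigma\cong\R^3$.
\end{enumerate}

\section{Linear theory on the equator}\label{S:linS}

\begin{lemma}[Green's function]\label{L:G}
Let $G(r)=\big(\frac r\pi-1\big)\frac{\cos2r}{\sin r}$, and $G_p=G\circ\dist_p$ for
$p\in\Sigma$. Then $G_p$ is smooth away from $p$,
$|\nabla^jG_p|\le C_j\dist_p^{-1-j}$, $G_p=-1/\dist_p+O(1)$, and
\[
\Lcal_\Sigma G_p=4\pi\delta_p-\tfrac8\pi\langle p,\cdot\,\rangle .
\]
Consequently every $w\in C^2_\sym(\Sigma)$ satisfies
$4\pi w(x)=\int_\Sigma G_x\,\Lcal_\Sigma w$.
\end{lemma}

\begin{proof}
Near $r=\pi$, $G$ is a smooth even function of $\pi-r$, and near $r=0$ it equals
$-1/r$ plus a smooth function of $r$. On radial functions
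$\Lcal_\Sigma f=\big((f\sin r)''+4f\sin r\big)/\sin r$, which for $f=G$ gives
$-\frac8\pi\cos r$. The last claim follows because $\int_\Sigma y\,w(y)\,dy=0$ by (S1).
\end{proof}

\begin{lemma}[The rotationally invariant solution]\label{L:phi}
The average $\phi$ of the functions $G_q$ over $q\in\T$ is Lipschitz on $\Sigma$, and
\[
\phi\ \ge\ \phi|_\T=\frac1{\pi F_0},\qquad\text{where}\quad
F_0=\frac{\Gamma(1/4)^4}{8\pi^2}.
\]
\end{lemma}

\begin{proof}
The function $\phi$ is continuous and depends only on $s=\dist_\T\in[0,\pi/4]$. Since
$|\T|=2\pi^2$, it satisfies $\Lcal_\Sigma\phi=\frac2\pi\delta_\T$. Thus
$\phi''-2\tan(2s)\phi'+3\phi=0$ for $s>0$, and $2\phi'(0+)=2/\pi$. In the variable
$\sin2s$ this is Legendre's equation of degree $a$, where $4a(a+1)=3$, so $a=1/2$.
As $\phi$ is bounded,
\[
\phi=\frac{P_a(\sin2s)}{2\pi P_a'(0)},\qquad
P_a(x)={}_2F_1\Big(-a,a+1;1;\frac{1-x}2\Big).
\]
For any $a\in(0,1)$, all coefficients of this hypergeometric series after the first are
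negative, so $P_a'>0$ on $[0,1]$. Moreover \cite[14.5.1--2]{DLMF}
\[
P_a(0)=\frac{\sqrt\pi}{\Gamma(\frac{1-a}2)\,\Gamma(1+\frac a2)}>0,\qquad
P_a'(0)=\frac{-2\sqrt\pi}{\Gamma(-\frac a2)\,\Gamma(\frac{1+a}2)} .
\]
For $a=1/2$ we get $2P_a'(0)/P_a(0)=F_0$.
\end{proof}

\section{Three-catenoidal bridges}\label{S:cat}

For $(y,t)\in\R^3\times\R$ write $r=|y|$. The catenoid is the smooth minimal
hypersurface
\[
\K=\{r\ge1,\ |t|=\kappa(r)\},\qquad \kappa(r)=\int_1^r\frac{ds}{\sqrt{s^4-1}} .
\]
We orient it by the unit normal $\nu$ which points upward on the upper half. With
$T_3=\kappa(\infty)$ we have
\begin{equation}\label{E:kappa}
\frac{\kappa'}{\sqrt{1+\kappa'^2}}=\frac1{r^2},\qquad
\kappa=T_3-\frac1r+O(r^{-5}),
\end{equation}
and the expansion may be differentiated for $r\ge3/2$. We can also write $\K$ as
$\{r=R(t)\}$, where $R''=2R^3>0$. Let $\Lcal_\K=\Delta_\K+|A|^2$ be the Jacobi operator.

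\begin{lemma}[Bounded Jacobi fields]\label{L:jac}
Let $f$ be a bounded $\Grp_0$-invariant solution of $\Lcal_\K f=0$. Then there are
constants $c,c'$ such that on the half $\pm t>0$
\[
f=|\nu_t|\,\big(c\,(\kappa-r\kappa')\pm c'\big).
\]
If $f$ is even in $t$, then $c'=0$.
\end{lemma}

\begin{proof}
Put $r=\sqrt{\cosh2s}$ with $s\in\R$. The metric of $\K$ is $r^2(ds^2+g_{\Sph^2})$, and
$|A|^2=6r^{-6}$. The coefficient $h(s)$ in $f$ of a spherical harmonic of degree $l$ is
therefore a bounded solution of
\[
(rh')'=r\,\big(l(l+1)-6r^{-4}\big)\,h .
\]
For $l=0$ the solutions are spanned by the Jacobi fields of dilation and of vertical
translation, which are the two functions in the statement. For $l=1$ we have $h=0$ by
(S2). For $l\ge2$ the factor in parentheses is nonnegative, because $r\ge1$. If
$h\not\equiv0$, we may change the signs of $h$ and $s$ so that $h(0),h'(0)\ge0$. Then
$h$ is positive and nondecreasing for $s>0$, so $(rh')'/r$ has a positive lower bound
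for large $s$. Since $r\sim e^s$, so does $h'$. This contradicts the boundedness of $h$.
\end{proof}

\begin{lemma}\label{L:catvol}
$\frac12\int_\K(1-|\nu_t|)^2\,d\mu=\frac{4\pi}3(2-T_3)$.
\end{lemma}

\begin{proof}
On each half, $|\nu_t|=r^{-2}\sqrt{r^4-1}$ and $d\mu=4\pi r^2\,dr/|\nu_t|$. So the left
side equals
\[
4\pi\int_1^\infty\Big(\frac{2r^4-1}{\sqrt{r^4-1}}-2r^2\Big)dr
=\frac{4\pi}3\Big[\,2r\sqrt{r^4-1}-2r^3-\kappa\,\Big]_1^\infty .\qedhere
\]
\end{proof}

\section{The LD solution}\label{S:LD}

Define $\Phi=\sum_{p\in L}G_p$. It is symmetric. Since $\sum_{p\in L}p=0$, it satisfies
$\Lcal_\Sigma\Phi=0$ on $\Sigma\setminus L$.

\begin{lemma}[Estimates on $\Phi$]\label{L:Phi}
The following hold.
\begin{enumerate}[(i)]
\item $\Phi=m^2\phi-1/\rho+O(m)$ on $\Sigma\setminus L$.
\item $\nabla\Phi=\Ocal(m^2+\rho^{-2})$ on $\Sigma\setminus L$.
\item There is a constant $c_m=m^2/(\pi F_0)+O(m)$ such that
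$\Phi=c_m-1/\rho+\Ocal(\rho+m^3\rho^2)$ for $0<\rho\le1/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Tile the flat torus $\T$ by $m^2$ congruent squares $S_p$ centered at the points
$p\in L$. Each $S_p$ lies within distance $\pi/m$ of $p$, and $m^2\phi(x)$ is the sum
of the averages of $G_x$ over the squares. If $\dist_p(x)\ge2\pi/m$, then by Taylor's
formula the average over $S_p$ differs from $G_x(p)=G_p(x)$ by at most
$Cm^{-2}\dist_p(x)^{-3}$, because the linear term averages to zero. By \eqref{E:sums}
these errors add up to $O(m)$. The number of remaining squares is bounded, and the
average of $G_x$ over each of them is $O(m)$. Their centers contribute
$-1/\rho(x)+O(m)$ to $\Phi(x)$, since at most one is within $2/m$ of $x$.

(ii) Fix $x$ and write $\rho=\rho(x)$. Since $\phi$ is Lipschitz and
$m\le m^2\rho+1/\rho$, (i) gives $\Phi-\Phi(x)=O(m^2\rho+1/\rho)$ on $D_x(\rho/2)$. On
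this ball $\Lcal_\Sigma(\Phi-\Phi(x))$ is the constant $-3\Phi(x)=O(m^2+1/\rho)$. Now
apply interior estimates.

(iii) On $D_{p_0}(2/m)\setminus\{p_0\}$ the function $\Psi=\Phi+\cos2\rho/\sin\rho$ is a
bounded solution of $\Lcal_\Sigma\Psi=0$, so it extends smoothly across $p_0$. Put
$c_m=\Psi(p_0)$. By (i) and Lemma \ref{L:phi}, $\Psi=m^2/(\pi F_0)+O(m)$ on this ball.
Interior estimates for $\Psi-c_m$ give $|\nabla^j\Psi|\le C_jm^{j+1}$ for $\rho\le1/m$
and $j\ge1$. As $\nabla\Psi(p_0)=0$ by (S2), it follows that
$\Psi-c_m=\Ocal(m^3\rho^2)$. Finally $\cos2\rho/\sin\rho=1/\rho+\Ocal(\rho)$.
\end{proof}

We now choose the size $\eps$ of the bridges so that the LD solution and the catenoid
have the same leading terms $\eps T_3-\eps^2/\rho$ near $L$.

\begin{definition}\label{D:eps}
Let $\eps=T_3/c_m=\pi F_0T_3\,m^{-2}\big(1+O(1/m)\big)$. On $\{\rho\ge\eps\}$ define
\begin{gather*}
\varphi=\eps^2\Phi,\qquad \phicat=\eps\,\kappa(\rho/\eps),\qquad
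\sigma=\eps+\eps^2/\rho^2,\\
\psi=\varphi-(\eps T_3-\eps^2/\rho),\qquad
\psicat=\phicat-(\eps T_3-\eps^2/\rho).
\end{gather*}
\end{definition}

By Lemma \ref{L:Phi} and \eqref{E:kappa},
\begin{equation}\label{E:parts}
\begin{aligned}
\varphi&=\Ocal(\eps),\quad \nabla\varphi=\Ocal(\sigma)&&\text{for }\rho\ge\eps,\\
\psi&=\Ocal(m^{-1}\rho^2)&&\text{for }\eps\le\rho\le1/m,\\
\psicat&=\Ocal(\eps^6\rho^{-5})&&\text{for }2\eps\le\rho\le2/m .
\end{aligned}
\end{equation}

\section{The initial surface}\label{S:init}

Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,2]$ and to $0$ on
$[3,\infty)$.

\begin{definition}[The initial surface]\label{D:M}
$M\subset\Sigma\times\R$ is the union of the graphs of $\pm u_0$ over
$\{\rho\ge\eps\}$, where
\[
u_0=\varphi+\chi(2m\rho)\,\psicat-\chi(\rho/\eps)\,\psi .
\]
\end{definition}

In particular
\begin{equation}\label{E:u0}
u_0=\phicat+\big(1-\chi(\rho/\eps)\big)\psi\quad\text{for }\rho\le1/m,\qquad
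u_0=\varphi+\Ocal(m^{-7})\quad\text{for }\rho\ge1/m .
\end{equation}
From \eqref{E:parts} and \eqref{E:u0} we obtain
\begin{equation}\label{E:u0est}
u_0\ge\eps/C,\qquad u_0=\Ocal(\eps),\qquad\nabla u_0=\Ocal(\sigma)
\qquad\text{for }\rho\ge2\eps .
\end{equation}
For the lower bound we used $\phicat\ge\eps\kappa(2)$ where $\rho\le1/m$, and Lemmas
\ref{L:Phi}(i) and \ref{L:phi} elsewhere.

By symmetry it is enough to describe the bridge at $p_0$. We use the \emph{bridge
coordinates} $(y,t)\mapsto(\exp_{p_0}(\eps y),\eps t)$, in which $r=\rho/\eps$, and we
multiply the metric by $\eps^{-2}$. In these coordinates $M$ coincides with $\K$ for
$r\le2$. Moreover, by \eqref{E:parts} and \eqref{E:u0},
\begin{equation}\label{E:close}
\begin{minipage}{0.85\textwidth}
on every fixed compact set and in every $C^j$ norm, $M$ is within $O(m^{-3})$ of $\K$,
and the metric is within $O(\eps^2)$ of the Euclidean metric.
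\end{minipage}
\end{equation}
Thus $M$ is smooth, embedded and symmetric. It is the double of a three-sphere with
$m^2$ balls removed, so it is diffeomorphic to $\#_{m^2-1}\,\Sph^2\times\Sph^1$. We
lift $\rho$ and $\sigma$ to $M$ by $\Pi$, and use the notation $\Ocal$ on $M$ as well.

\begin{lemma}[Mean curvature]\label{L:H}
$\Hcal=\Ocal(m^{-1}\sigma^2)$ on $M$.
\end{lemma}

\begin{proof}
Where $\rho\le3\eps$ we have $\sigma\sim1$. There $\eps\Hcal$ is the mean curvature of
$M$ in the rescaled metric, up to a term $\Ocal(\eps^2)$. Since $\K$ is minimal,
\eqref{E:close} gives $\eps\Hcal=\Ocal(m^{-3})$, as required.

Elsewhere we use \eqref{E:H}, in which $b=\Ocal(\eps\sigma^2)$ by \eqref{E:u0est}.
Where $\rho\ge1/m$ we have $m^{-1}\sigma^2\sim m^{-5}$. There
$\Lcal_\Sigma u_0=\Ocal(m^{-5})$ by \eqref{E:u0}, and
$\Div Q(\nabla u_0)=\Ocal(\sigma^3/\rho)=\Ocal(m^{-5})$.

Where $3\eps\le\rho\le1/m$ we have $u_0=\varphi+\psicat=\phicat+\psi$. The first
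identity in \eqref{E:kappa} says precisely that $\nabla\psicat=-Q(\nabla\phicat)$.
As $\Lcal_\Sigma\varphi=0$, it follows that
\[
\Hcal=3\psicat+\Div\big(Q(\nabla\phicat+\nabla\psi)-Q(\nabla\phicat)\big)+b .
\]
By \eqref{E:parts}, $\psicat=\Ocal(\eps\sigma^2)$. Since $DQ$ vanishes to second order
at the origin, the vector field in parentheses is $\Ocal(\sigma^2m^{-1}\rho)$. Its
divergence is therefore $\Ocal(m^{-1}\sigma^2)$.
\end{proof}

\section{The linearized equation on the initial surface}\label{S:lin}

\subsection*{Perturbations and global norms}

We perturb $M$ vertically, except near the waists. Along $\K$ define
\[
X=\chi(3r/2)\,\nu+\big(1-\chi(3r/2)\big)\sign(t)\,\partial_t .
\]
Then $\langle X,\nu\rangle>0$, and $X=\sign(t)\,\partial_t$ for $r\ge2$.

\begin{definition}\label{D:F}
For a small symmetric function $v$ on $M$, let $M_v$ be obtained from $M$ as follows.
Where $\rho\le2\eps$, displace each point by $\eps^{-1}vX$ in bridge coordinates. Where
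$\rho\ge2\eps$, replace the graphs of $\pm u_0$ by those of $\pm(u_0+v)$. Let
$\Fcal(v)$ be the function $\Hcal$ of $M_v$, pulled back to $M$. Write
\[
\Fcal(v)=\Fcal(0)+\Lcal_Mv+\Ncal(v),
\]
where $\Lcal_M$ is the derivative of $\Fcal$ at $0$.
\end{definition}

\begin{definition}\label{D:norm}
Let $\omega=(\sigma/\eps)^2=(1+\eps/\rho^2)^2$. For $x\in M$ let $B_x\subset M$ be the
ball of radius $\rho(x)/10$ about $x$, with its metric multiplied by $\rho(x)^{-2}$. Put
\[
\|v\|=\sup_{x\in M}\|v:C^{2,1/2}(B_x)\|,\qquad
\|f\|_*=\sup_{x\in M}\ \omega(x)^{-1}\|f:C^{0,1/2}(B_x)\| .
\]
\end{definition}

Note that $\rho^2\omega\le C$ and $\rho^3\omega\ge m^{-3}/C$ for $\rho\ge\eps$.
Lemma \ref{L:H} gives
\begin{equation}\label{E:F0}
\|\Fcal(0)\|_*\le Cm^{-5}.
\end{equation}

\begin{lemma}\label{L:omega}
$\int_{\{\rho\ge\eps\}}\omega\,\dist_x^{-1}\le C$ for all $x\in\Sigma$. In particular
$\int_{\{\rho\ge\eps\}}\omega\le C$.
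\end{lemma}

\begin{proof}
We have $\omega\le C$ outside $D_L(1/m)$, and $\omega\le C\eps^2\rho^{-4}$ inside. For
$s\le1/m$, the mean of $\dist_x^{-1}$ over $\partial D_p(s)$ is at most
$C/\max\{s,\dist_p(x)\}$. So the shell $\{\eps\le\dist_p\le1/m\}$ contributes at most
$C\eps/\max\{\eps,\dist_p(x)\}$. By \eqref{E:sums}, the sum over $p\in L$ is at most
$C(1+\eps m^2)\le C$.
\end{proof}

\begin{lemma}[Local estimates]\label{L:local}
The following hold.
\begin{enumerate}[(i)]
\item $\|v\|\le C\big(\sup|v|+\|\Lcal_Mv\|_*\big)$.
\item $\|\Ncal(v)-\Ncal(v')\|_*\le Cm^3(\|v\|+\|v'\|)\|v-v'\|$ whenever
$\|v\|,\|v'\|\le m^{-3}$.
\item $|\Lcal_Mv-\Lcal_\Sigma v|\le C(\eps/\rho)^2\,\omega\,\|v\|$ on each sheet over
$\{\rho\ge2\eps\}$.
\item In bridge coordinates the coefficients of $\eps^2\Lcal_M$ converge, smoothly on
compact sets, to those of $v\mapsto\Lcal_\K(\langle X,\nu\rangle v)$.
\end{enumerate}
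\end{lemma}

\begin{proof}
By \eqref{E:u0est} and \eqref{E:close}, the balls $B_x$ have uniformly bounded geometry
to all orders in the rescaled ambient metric. The same is true of the direction of
displacement, which is uniformly transverse. Hence on $B_x$ the quantity
$\rho(x)\Fcal(v)$ is a quasilinear operator applied to $v/\rho(x)$. This operator is
uniformly elliptic with uniformly smooth coefficients, as long as $v/\rho(x)$ is small
in $C^1$. Schauder estimates and $\rho^2\omega\le C$ give (i). Taylor's formula bounds
$\Ncal(v)-\Ncal(v')$ in $C^{0,1/2}(B_x)$ by
$C\rho(x)^{-3}(\|v\|+\|v'\|)\|v-v'\|$, and $\rho^3\omega\ge m^{-3}/C$ gives (ii).

For (iii), linearize \eqref{E:H} at $u_0$. By \eqref{E:u0est}, the terms coming from
$Q$ and $b$ are bounded by $C\sigma^2\rho^{-2}\|v\|$, and $\sigma^2=\eps^2\omega$.
Finally (iv) follows from \eqref{E:close}, because tangential displacements do not
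change the mean curvature of the minimal hypersurface $\K$ to first order.
\end{proof}

\subsection*{The main Proposition}

\begin{proposition}\label{P:lin}
For large $m$ the operator $\Lcal_M:C^{2,1/2}_\sym(M)\to C^{0,1/2}_\sym(M)$ is
invertible, and $\|v\|\le C\|\Lcal_Mv\|_*$.
\end{proposition}

\begin{proof}
The segment from $\Lcal_M$ to the invertible operator $\Delta_M-1$ consists of elliptic
operators commuting with $\Grp$. So $\Lcal_M$ has Fredholm index zero on symmetric
functions, and it suffices to prove the estimate. If it fails, then along a sequence
$m\to\infty$ there are symmetric functions $v_m$ with $\|v_m\|=1$ and
$\|\Lcal_Mv_m\|_*\to0$.

\emph{Step 1: the limit on a bridge.}
After passing to a subsequence, $v_m$ converges in bridge coordinates, in $C^2_{loc}$,
to a bounded function $v_\infty$ on $\K$. This function is $\Grp_0$-invariant and even
in $t$. Since $\eps^2\omega\le C$, Lemma \ref{L:local}(iv) shows that
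$\langle X,\nu\rangle v_\infty$ is a Jacobi field. For $r\ge2$ we have
$\langle X,\nu\rangle=|\nu_t|$, so by Lemma \ref{L:jac} and \eqref{E:kappa}
\begin{equation}\label{E:vinf}
v_\infty=c\,(\kappa-r\kappa')=c\,\big(T_3-2/r+O(r^{-5})\big)\qquad\text{for }r\ge2 .
\end{equation}
Moreover $v_\infty\equiv0$ on $\K$ if $c=0$.

\emph{Step 2: transfer to $\Sigma$.}
Using the upper sheet, regard $w_m=\big(1-\chi(\rho/\eps)\big)v_m$ as a symmetric
function on $\Sigma$ which vanishes for $\rho\le2\eps$. Let $f_m=\Lcal_\Sigma w_m$. In
bridge coordinates
\begin{equation}\label{E:near}
\eps^2f_m\to\Delta w_\infty\quad\text{locally uniformly on }\R^3,\qquad
\text{where } w_\infty=(1-\chi(r))\,v_\infty .
\end{equation}
For every fixed $\Lambda\ge3$, Lemma \ref{L:local}(iii) gives
\begin{equation}\label{E:far}
|f_m|\le\big(o(1)+C\Lambda^{-2}\big)\,\omega\qquad\text{for }\rho\ge\Lambda\eps .
\end{equation}

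\emph{Step 3: $c=0$.}
Since $w_m$ vanishes near $L$ and $\Lcal_\Sigma\varphi=0$ away from $L$,
\[
\int_\Sigma\eps^{-1}\varphi\,f_m=0 .
\]
By \eqref{E:parts}, $\eps^{-1}\varphi$ is bounded on $\{\rho\ge\eps\}$ and converges to
$T_3-1/r$ in bridge coordinates. By \eqref{E:far} and Lemma \ref{L:omega}, the region
$\{\rho\ge\Lambda\eps\}$ contributes $o(1)+O(\Lambda^{-2})$ to the integral. By
\eqref{E:near}, the $m^2$ remaining balls contribute $m^2\eps\,(I_\Lambda+o(1))$, where
Green's identity gives
\[
I_\Lambda:=\int_{\{r<\Lambda\}}\Big(T_3-\frac1r\Big)\Delta w_\infty
=4\pi\Lambda^2\Big[\Big(T_3-\frac1\Lambda\Big)v_\infty'(\Lambda)
-\frac{v_\infty(\Lambda)}{\Lambda^2}\Big].
\]
As $m^2\eps\sim1$, we conclude that $I_\Lambda=O(\Lambda^{-2})$. On the other hand
\eqref{E:vinf} gives $I_\Lambda\to4\pi c\,(2T_3-T_3)$ as $\Lambda\to\infty$. Hence $c=0$.

\emph{Step 4: conclusion.}
Now $v_\infty\equiv0$. Since $\eps^2\omega\ge\Lambda^{-4}$ for $\rho\le\Lambda\eps$,
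\eqref{E:near} and \eqref{E:far} imply $\sup|f_m|/\omega\to0$. Lemmas \ref{L:G} and
\ref{L:omega} then give $\sup|w_m|\to0$. On $\{\rho\le3\eps\}$ we have $v_m\to0$
uniformly by Step 1. So $\sup|v_m|\to0$, and Lemma \ref{L:local}(i) gives
$\|v_m\|\to0$, a contradiction.
\end{proof}

\section{Main results}\label{S:main}

\begin{theorem}\label{thm}
For every large $m$ there is a $\Grp$-invariant closed embedded smooth minimal
hypersurface $\Mbreve_m\subset\Sph^4$ which doubles $\Sigma$ and is diffeomorphic to
$\#_{m^2-1}\,\Sph^2\times\Sph^1$. With $\eps=\pi F_0T_3m^{-2}(1+O(1/m))$, $\varphi$ and
$\phicat$ as in Definition \ref{D:eps}, the following hold.
\begin{enumerate}[(i)]
\item $\Sbreve=\Pi(\Mbreve_m)$ is a closed domain with smooth boundary, and
$\Mbreve_m$ is the union of the normal graphs in $\Sph^4$ of $\pm\ubreve$, where
$\ubreve\in C^0(\Sbreve)\cap C^\infty(\Sbreve\setminus\partial\Sbreve)$.
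\item $D_L(\eps-Cm^{-5})\subset\Sigma\setminus\Sbreve\subset D_L(\eps+Cm^{-5})$.
\item $\ubreve=\Ocal(m^{-2})$ for $\rho\ge2\eps$, and
$\ubreve=\varphi+\Ocal(m^{-5})$ for $\rho\ge1/m$.
\item $\ubreve=\phicat+\Ocal(m^{-1}\rho^2)$ for $2\eps\le\rho\le1/m$.
\item $\Mbreve_m\to2\Sigma$ as varifolds when $m\to\infty$.
\item The isometries of $\Sph^4$ preserving $\Mbreve_m$ are exactly the elements of
the finite group $\Grp$.
\item The volume of $\Mbreve_m$ satisfies
\begin{equation}\label{E:vol}
|\Mbreve_m|=2|\Sigma|-\frac{4\pi}3\,T_3\,m^2\eps^3+O(m^{-7})\ <\ 2|\Sigma| .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Existence.}
By \eqref{E:F0}, Lemma \ref{L:local}(ii) and Proposition \ref{P:lin}, for a suitable
constant $C_0$ the map
\[
v\mapsto-\Lcal_M^{-1}\big(\Fcal(0)+\Ncal(v)\big)
\]
sends the ball $\{\|v\|\le C_0m^{-5}\}\subset C^{2,1/2}_\sym(M)$ to itself, with
Lipschitz constant $O(m^{-2})$. Its fixed point $v$ satisfies $\Fcal(v)=0$, so
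$\Mbreve_m:=M_v$ is minimal.

On each $B_x$ we may read $\rho(x)^2(\Fcal(v)-\Fcal(0))=-\rho(x)^2\Fcal(0)$ as a linear
uniformly elliptic equation for $v$. Its coefficients depend smoothly on $v/\rho(x)$
and its gradient, and its right side is $\Ocal(m^{-5})$ by Lemma \ref{L:H}. Repeated
Schauder estimates show that $v$ is smooth and
\begin{equation}\label{E:v}
v=\Ocal(m^{-5}).
\end{equation}

\emph{Shape.}
Over $\{\rho\ge2\eps\}$, $\Mbreve_m$ consists of the graphs $t=\pm u$, where
$u=u_0+v$ is positive by \eqref{E:u0est}. Here
$\ubreve=\arctan\sinh u=u+\Ocal(\eps^3)$. So (iii) and (iv) follow from
\eqref{E:parts}, \eqref{E:u0}, \eqref{E:u0est} and \eqref{E:v}.

In bridge coordinates, \eqref{E:close} and \eqref{E:v} show that the part of
$\Mbreve_m$ with $r\le3$ has the form $r=\breve R(\theta,t)$, where $\theta\in\Sph^2$
and $\breve R-R=O(m^{-3})$ in $C^2$. Since $R''>0$, each function
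$\breve R(\theta,\cdot)$ is strictly convex with a nondegenerate minimum, which by
symmetry lies at $t=0$. This part therefore consists of two graphs, joined vertically
along the smooth sphere $r=\breve R(\theta,0)=1+O(m^{-3})$. This proves (i) and (ii),
and shows that $\Mbreve_m$ is an embedded doubling diffeomorphic to $M$.

\emph{Convergence and symmetry.}
Outside $D_L(1/m)$ the two graphs have height and slope $O(\eps)$. The part of
$\Mbreve_m$ over $D_L(1/m)$ has volume $O(m^2\cdot m^{-3})$. This proves (v).

An element of $O(5)$ preserving $\Mbreve_m$ commutes with the matrix
$\int_{\Mbreve_m}x\otimes x$. By reflection symmetry the $x_5$-axis is an eigenline of
this matrix. By (v) its eigenvalue tends to $0$, while the other four tend to $\pi^2$.
So the isometry preserves $\Sigma$ and permutes the components of
$\Mbreve_m\cap\Sigma$. By (S2), the center of mass of the component around $p\in L$ is
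a positive multiple of $p$. Hence the isometry preserves $L$, which proves (vi).

\emph{Volume.}
On $\Mbreve_m$ let $n=|\nu_t|$, and note that $|t|\le C\eps$. The first variation of
$\int\sech^3t\,d\mu$ along the vector field $t\,\partial_t$ vanishes:
\[
\int\big(1-n^2-3t\tanh t\big)\sech^3t\,d\mu=0 .
\]
This gives first $\int(1-n^2)\,d\mu=O(\eps^2)$, and then
$\int(1-n^2)\,d\mu=3\int t^2\,d\mu+O(\eps^4)$. We have
$\sech^3t=1-\frac32t^2+O(\eps^4)$ and $1-\frac12(1-n^2)=n+\frac12(1-n)^2$. Also
$\int n\,d\mu=2|\Sbreve|$ by (i). Therefore
\begin{equation}\label{E:volid}
|\Mbreve_m|=2|\Sbreve|+\frac12\int(1-n)^2\,d\mu+O(\eps^4).
\end{equation}

On the graph of $u$, $(1-n)^2d\mu$ is the volume element of $\Sigma$ times a smooth
function of $\nabla u$ which vanishes to fourth order at $0$. So the region
$\{\rho\ge1/m\}$ contributes $O(\eps^4)$. Over each ball $D_p(1/m)$ we compare the
integral with the corresponding one over the whole Euclidean catenoid $\eps\K$.
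\begin{itemize}
\item Where $\rho\le2\eps$, the difference is $O(\eps^3m^{-3})$ by \eqref{E:close} and
\eqref{E:v}.
\item Where $2\eps\le\rho\le1/m$, we have $\sigma\sim\eps^2/\rho^2$ and
$\nabla u-\nabla\phicat=O(m^{-1}\rho)$, and the volume element is Euclidean up to a
factor $1+O(\rho^2)$. The difference is at most
$C\int_{2\eps}^{1/m}(\sigma^3m^{-1}\rho+\sigma^4\rho^2)\rho^2d\rho=O(m^{-1}\eps^4)$.
\item The part of $\eps\K$ beyond radius $1/m$ contributes $O(\eps^8m^5)$.
\end{itemize}
Each of these errors is $O(m^{-9})$. By Lemma \ref{L:catvol} and by (ii),
\[
\frac12\int(1-n)^2d\mu=\frac{4\pi}3(2-T_3)\,m^2\eps^3+O(m^{-7}),\qquad
|\Sbreve|=|\Sigma|-\frac{4\pi}3\,m^2\eps^3+O(m^{-7}).
\]
Substituting in \eqref{E:volid} gives \eqref{E:vol}, since $m^2\eps^3\sim m^{-4}$.
\end{proof}

\begin{remark}[Comparison with {\cite[Theorem 7.1]{KZ}}]\label{R:compare}
That theorem involves fixed exponents $\gamma\in(1,2)$ and $\alpha,\alpha'\in(0,1/4)$.
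It determines $\eps$ up to a relative error $O(m^{-\alpha'})$, and has $m^{-3-\gamma}$
in place of $Cm^{-5}$ in (ii). For $\rho\ge(9m)^{-1-\alpha}$ it bounds $\ubreve$ by
$Cm^{-2}$ in a $C^{2,\beta}$ norm, which has to be read as scale invariant, as in the
lemma from which the bound is deduced. For $\eps^{7/8}\le\rho\le(9m)^{-1-\alpha}$ it
bounds $\ubreve-\phicat$ by $Cm^{-1-(1+\alpha)(2-\gamma)}\rho^\gamma$. Theorem
\ref{thm} implies all of these statements. One further clause there estimates the
displacement from the auxiliary initial surfaces of \cite{KZ}. It is specific to that
construction, and \eqref{E:v} takes its place here.

The volume formula in \cite{KZ} has error $O(m^{-40/7})$, and its second term is
printed as $\frac{4\pi}3T_3m^{-4}$. The volume lemmas of that paper assign
$\frac{4\pi}3T_3\eps^3$ to each bridge, in agreement with \eqref{E:vol}. So the printed
term lacks the factor $(m^2\eps)^3$, which tends to $(\pi F_0T_3)^3$. Also, the integral
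defining $T_3$ equals $\Gamma(1/4)^2/(4\sqrt{2\pi})\approx1.311$, and not the value
printed there.
\end{remark}

\section{Doubling the spherical shrinker in $\R^4$}\label{S:shr}

Self-shrinkers are the critical points of $\int e^{-|x|^2/4}$. The sphere $\sqrt6\,\Sigma$
is one of them. The following is the theorem of \cite[Section 8]{KZ}.

\begin{theorem}\label{thmshr}
For every large $m$ there is a $\Grp_\Sigma$-invariant closed embedded self-shrinker in
$\R^4$ which doubles $\sqrt6\,\Sigma$ and is diffeomorphic to
$\#_{m^2-1}\,\Sph^2\times\Sph^1$. As $m\to\infty$ these self-shrinkers converge as
varifolds to $\sqrt6\,\Sigma$ with multiplicity two.
\end{theorem}

\begin{proof}
Identify $\Sigma\times\R$ with $\R^4\setminus\{0\}$ by $(x,t)\mapsto\sqrt6\,e^tx$. The
equation becomes
\[
\Hcal:=-\Div\nu+3(e^{2t}-1)\nu_t=0 .
\]
On the graph $t=\pm u$, formula \eqref{E:H} holds with the same $Q$ and with
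\[
\Lcal_\Sigma=\Delta_\Sigma+6,\qquad
b=\pm3(e^{\pm2u}-1)(1+|\xi|^2)^{-1/2}-6u .
\]
Symmetric now means $\Grp_\Sigma$-invariant. We list the changes to the argument.

\emph{The initial surface.}
Take $G(r)=-\sin(\sqrt7(\pi-r))/(\sin(\sqrt7\pi)\sin r)$, for which
$\Lcal_\Sigma G_p=4\pi\delta_p$. Lemma \ref{L:phi} holds with
$a=(\sqrt7-1)/2\in(0,1)$ and $F_0=2P_a'(0)/P_a(0)>0$. In the proof of Lemma \ref{L:Phi},
replace $\cos2\rho$ by $\cos\sqrt7\rho$. Then $\eps$, $\varphi$ and $M$ are defined as
before, and satisfy \eqref{E:parts}, \eqref{E:u0}, \eqref{E:u0est} and \eqref{E:close}.

\emph{The quadratic term.}
The function $b$ now contains the term $\pm6u^2$. This adds $\Ocal(\eps^2)$ to the
bound in Lemma \ref{L:H}, so $\|\Fcal(0)\|_*\le Cm^{-4}$. It also adds $C\eps\|v\|$ to
the bound in Lemma \ref{L:local}(iii), which is absorbed by the term $o(1)\,\omega$ in
\eqref{E:far}.

\emph{The linearized equation.}
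The limit $v_\infty$ need not be even. By Lemma \ref{L:jac} it equals
$c(\kappa-r\kappa')\pm c'$ on the two halves of $\K\cap\{r\ge2\}$. Steps 2 and 3 of
Proposition \ref{P:lin} apply to each sheet separately, and give $cT_3\mp c'=0$. Thus
$c=c'=0$, and Step 4 applies to each sheet.

\emph{Conclusion.}
The fixed point map is a contraction of a ball $\{\|v\|\le C_0m^{-4}\}$, with
Lipschitz constant $O(m^{-1})$. The resulting self-shrinker is embedded and converges
as stated, for the same reasons as in Theorem \ref{thm}. The minimum of
$\breve R(\theta,\cdot)$ need not lie at $t=0$. It is still unique and nondegenerate,
so it depends smoothly on $\theta$, and the self-shrinker is again a doubling.
\end{proof}

\end{document}
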